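\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\spf}{\operatorname{sf}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[A Lorentzian families index theorem]{An index theorem for families of globally hyperbolic spacetimes}
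\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a family of spatially compact globally hyperbolic spacetimes and impose boundary conditions of Atiyah--Patodi--Singer type, given by spectral sections, on their Dirac operators. We prove that these hyperbolic problems have an index in the $K$-theory of the base, and we express its Chern character through local integrals and eta forms. This is the Lorentzian counterpart of the theorems of Bismut--Cheeger and Melrose--Piazza, which Shen and Wrochna listed as an open problem. We also treat infinite time intervals, odd-dimensional spacetimes and coefficients in a $C^*$-algebra. As an application, we show that $SU(3)$ gauge fields with zero instanton number and arbitrarily small support can create any number of fermion pairs with certainty.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

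B\"ar and Strohmaier \cite{BS19} proved that the Dirac operator of a compact globally hyperbolic spacetime becomes Fredholm under Atiyah--Patodi--Singer (APS) conditions on the two Cauchy boundaries. Its index is given by the formula of \cite{APS} and computes the chiral anomaly \cite{BS16}. The theorem has been extended to Callias-type operators on non-compact Cauchy hypersurfaces by Braverman \cite{Br}, to infinite time intervals by Shen and Wrochna \cite{SW} (see also \cite{Am}), to Galois coverings by Damaschke \cite{Da}, and to group actions by Islam and Ronge \cite{IR}. There is also a local version \cite{BS20}. These results concern one spacetime at a time, and their indices are numbers or characters.

In Riemannian geometry the APS formula is the degree zero part of an index theorem for families, due to Bismut and Cheeger \cite{BC} for invertible boundary operators and to Melrose and Piazza \cite{MP1,MP2} in general. Shen and Wrochna \cite[\S1.3]{SW} list its Lorentzian counterpart as an open problem. The present paper solves this problem.

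Let $M=[0,1]\times Z\to B$ be a bundle of compact globally hyperbolic spin manifolds. Let $D$ be the fibrewise Dirac operator, twisted by a bundle $E$, and let $A_t$ be the family of Dirac operators of the slices at time $t$. We choose spectral sections $P_0,P_1$ for $A_0,A_1$ and impose the conditions $P_0u(0)=0$, $(1-P_1)u(1)=0$. Our first result (Theorem~\ref{T:index}) is that the resulting operator $D_{APS}$ is Fredholm over $C(B)$, and that its index is the higher spectral flow of $A_t$. We prove this for evolution equations over any $\sigma$-unital $C^*$-algebra. Our second result (Theorems~\ref{T:wick}, \ref{T:formula} and \ref{T:infinite}) identifies the index with that of the Wick rotated family and gives its Chern character. The main steps are as follows.

\subsection{The evolution operator of a family}\label{SS:Ievol}
For one spacetime, the Fredholm property comes from the compactness of the off-diagonal blocks of the evolution operator $Q$ with respect to $P_0$ and $P_1$. For a family it is not enough to know this at each $b\in B$, because $Q_b$ is only strongly continuous in $b$. For example, static metrics on the circle give $Q_b=e^{i(1+b)A}$, where $A$ has spectrum $\ZZ+\frac12$, and then $\|Q_b-Q_0\|\ge1$ for $0<b\le1$. The index of a strongly continuous family of Fredholm operators need not even be locally constant. What one needs is compactness of the off-diagonal blocks as operators on a Hilbert $C(B)$-module.

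Our method resembles one step of \cite{Br}, where compactness of these blocks is also central. The Fourier integral operators used in \cite{BS19} give no control at spatial infinity, and Braverman replaces them there by a computation modulo compact operators. He writes the spectral projections as resolvent integrals and obtains compact commutators from the Rellich lemma. He then proves that the remaining piece of an off-diagonal block is compact by joining it to a compact operator along a path \emph{whose derivative vanishes modulo compacts}. These operations all make sense on Hilbert modules.

In \cite{Br} this argument is used only in the static region. Our computation covers the whole evolution. Write the Dirac equation as $u'=i\cA_tu$, let $Q_t$ be the evolution from time $0$ to time $t$, and put $\chi(x)=\frac12+\frac1\pi\arctan x$. We show that
\begin{equation}\label{E:Ikey}
 \frac{d}{dt}\,\big(Q_t^*\,\chi(\cA_t)\,Q_t\big)\ =\ 0\qquad\text{in the Calkin algebra}.
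\end{equation}
The obstacle is that $\frac{d}{dt}\chi(\cA_t)$ is in general not compact when the metric varies. However, up to a compact operator it is the commutator of $\cA_t$ with the compact operator
\[
 X\ =\ \frac1{2\pi}\int_{|\lambda|\ge1}(\cA_t-i\lambda)^{-1}\,\cA_t'\,(\cA_t-i\lambda)^{-2}\,d\lambda,
\]
and such a commutator can be integrated along the evolution. This last device is borrowed from proofs of the adiabatic theorem \cite{Ka,ASY}. A pseudodifferential argument of adiabatic type is used for a single spacetime in \cite{SW}. Our proof of \eqref{E:Ikey} needs no microlocal analysis.

The closest abstract result is due to van den Dungen and Ronge \cite{DR}. They show on a Hilbert space that the index equals the spectral flow, \emph{provided} that the APS problem is Fredholm on every interval $[0,t]$. They also show that this proviso can fail for strongly differentiable families. We derive it from differentiability in norm.

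\subsection{The index formula}\label{SS:Iformula}
From \eqref{E:Ikey} we deduce that $\Ind D_{APS}$ is the higher spectral flow of Dai and Zhang \cite{DZ}. At this point known Riemannian results apply. For even-dimensional fibres they give, in $H^{\rm even}(B,\RR)$,
\begin{multline}\label{E:Iformula}
 \ch(\Ind D_{APS})\ =\ \int_{M/B}\hat A(\nabla^g)\ch(\nabla^E)\ +\ \int_{\partial M/B}T\hat A\,\ch(\nabla^E)\\
 +\ \tilde\eta(A_1,P_1)\ -\ \tilde\eta(A_0,P_0).
\end{multline}
Here $\nabla^g$ is the Lorentzian connection on the vertical tangent bundle, $T\hat A$ is a transgression form, and $\tilde\eta$ is the eta form. When $B$ is a point, this is the formula of \cite{BS19}. For odd-dimensional fibres we use the mass as an extra parameter and obtain a class in $K^1(B)$, equal to the odd index of the Wick rotated family. With coefficients in a group $C^*$-algebra we obtain a Lorentzian higher APS index.

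The terms of positive degree in \eqref{E:Iformula} detect solutions which the numerical index does not see. In Section~\ref{S:pairs} we use them to find gauge fields which produce no anomalous charge, but carry arbitrarily many states of purely negative energy to states of purely positive energy.

\section{The setting}\label{S:setting}

This section describes the families that we study and the two properties of their Dirac operators on which the analysis rests. Our conventions for spinors follow \cite{BS19,Br}.

\subsection{A family of globally hyperbolic manifolds}\label{SS:family}
Let $B$ be a closed manifold and let $Z\to B$ be a smooth fibre bundle with closed fibres $Z_b$ of dimension $n\ge1$. We fix a spin structure on its vertical tangent bundle. The fibres of $M:=[0,1]\times Z\to B$ carry the Lorentzian metrics
\[
 g\ =\ -N^2dt^2+g_t,
\]
where $N>0$ is a smooth function on $M$ and $g_t$ is a smooth family of vertical Riemannian metrics on $Z$. No product structure near the boundary is assumed.

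Let $\Lambda$ be a unital $C^*$-algebra. Let $E\to M$ be a smooth bundle of finitely generated projective Hilbert $\Lambda$-modules with a metric connection $\nabla^E$. In the main case, $\Lambda=\CC$, this is a Hermitian vector bundle.

\subsection{The Dirac operator}\label{SS:dirac}
Let $S$ be the vertical spinor bundle, with Clifford action $\gamma(v)^2=-g(v,v)$. Let $\nu$ be the past-directed unit normal to the slices and put $\beta:=\gamma(\nu)$. We denote by $D$ the fibrewise Dirac operator on $S^+\otimes E$ if $n$ is odd, and on $S\otimes E$ if $n$ is even. The Clifford action $i\beta\gamma$ defines Riemannian Dirac operators $A_t$ on the slices $\{t\}\times Z_b$. For even $n$ they anticommute with $\beta$.

Suppose that $N=1$. Parallel transport along the $t$-lines, multiplied by the square root of the ratio of the volume densities, identifies the $L^2$-spaces of the slices unitarily. Under this identification $\beta D=\partial_t-iA_t$, by \cite[Eq.~(3.6)]{BGM}. For general $N$ we apply this to the metric $N^{-2}g$ and rescale spinors by $N^{n/2}$. The conformal covariance of $D$ and of $A_t$ then gives
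\begin{equation}\label{E:normalform}
 N\beta D\ =\ \partial_t-iN^{1/2}A_tN^{1/2}.
\end{equation}
The factor $N\beta$ is a bundle isomorphism, so it does not affect kernels or indices.

\subsection{Assumptions}\label{SS:assumptions}
Let $\BB$ be a $\sigma$-unital $C^*$-algebra and let $H$ be a countably generated Hilbert $\BB$-module, cf.\ \cite{La}. Its inner product $(\cdot,\cdot)$ is linear in the second variable. We write $\LL(H)$ for the adjointable operators. The words \emph{compact} and \emph{Fredholm} are always meant in the sense of Hilbert modules, and $X\equiv Y$ means that $X-Y$ is compact. We put $\jp x:=(1+x^2)^{1/2}$.

Let $\bar I=[t_0,t_1]\subset[-\infty,\infty]$, with $t_0<t_1$, be an interval containing $0$, and set $I:=\bar I\cap\RR$. We study the operator
\[
 \DD\ :=\ \partial_t-i\cA_t
\]
under the following assumptions.
\begin{enumerate}
\item[\textbf{(A1)}] The operators $\cA_t$, $t\in\bar I$, are regular and self-adjoint on $H$. They have a common domain $W$ and compact resolvents.
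\item[\textbf{(A2)}] The map $t\mapsto\cA_t\jp{\cA_0}^{-1}\in\LL(H)$ is norm continuous on $\bar I$ and continuously differentiable in norm on $I$, and $\int_I\|\cA_t'\jp{\cA_0}^{-1}\|\,dt<\infty$.
\end{enumerate}
The operators $(\cA_t+i)\jp{\cA_0}^{-1}$ form a continuous family of invertible elements of $\LL(H)$. Hence
\begin{equation}\label{E:graph}
 \jp{\cA_0}\jp{\cA_t}^{-1}\in\LL(H),\qquad \sup_{t\in\bar I}\|\jp{\cA_0}\jp{\cA_t}^{-1}\|<\infty .
\end{equation}

\subsection{The geometric examples}\label{SS:examples}
Let $I=[0,1]$. If $n$ is odd, take $\BB=C(B,\Lambda)$. Let $H$ and $W$ consist of the continuous families of fibrewise $L^2$-sections and $H^1$-sections, and put $\cA_t=N^{1/2}A_tN^{1/2}$. In a local trivialization over $B$, the compact operators on $H$ are the \emph{norm continuous} families of compact operators. By elliptic theory (see \cite{MF} for general $\Lambda$), $\cA_t\pm i$ are norm continuous families of isomorphisms $H^1\to L^2$. Together with the Rellich lemma this gives (A1). Assumption (A2) holds because the coefficients are smooth.

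If $n$ is even, we consider the massive operators $D-im$ for all $m\in\RR$ at once. Thus $\BB=C_0(\RR\times B,\Lambda)$ and $\cA_t=N^{1/2}(A_t+m\beta)N^{1/2}$. The domain $W$ consists of the continuous families of $H^1$-sections such that $\|u\|_{H^1}+|m|\,\|u\|_{L^2}\to0$ as $|m|\to\infty$. Since $(A_t+m\beta)^2=A_t^2+m^2$, the resolvents decay in norm as $|m|\to\infty$, and (A1), (A2) hold again.

\subsection{Spectral sections}\label{SS:sections}
Let $A$ be a regular self-adjoint operator on $H$ with compact resolvent. We use the notation
\[
 \chi(x):=\tfrac12+\tfrac1\pi\arctan x,\qquad R_\lambda:=(A-i\lambda)^{-1},\qquad \Omega:=\{\lambda\in\RR:|\lambda|\ge1\}.
\]
An integral over $\Omega$ means the $*$-strong limit of the integrals over $\Omega_\rho:=\Omega\cap[-\rho,\rho]$. Recall that $f_\rho(A)\to f(A)$ $*$-strongly whenever continuous functions $f_\rho$ converge to $f$ boundedly and locally uniformly. Since $\frac12\int_{\Omega_\rho}(x-i\lambda)^{-1}d\lambda=\arctan x-\arctan(x/\rho)$, we have
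\begin{equation}\label{E:chi}
 \chi(A)\ =\ \frac12+\frac1{2\pi}\int_\Omega R_\lambda\,d\lambda .
\end{equation}

\begin{definition}\label{D:section}
A \emph{spectral section} for $A$ is an orthogonal projection $P\in\LL(H)$ with $P\equiv\chi(A)$. A \emph{trivializing operator} for $A$ is a self-adjoint $C\in\LL(H)$ such that $A+C$ is invertible.
\end{definition}

For self-adjoint $C\in\LL(H)$, the resolvents of $A+C$ and $A$ differ by a compact operator of norm $O(\lambda^{-2})$. So \eqref{E:chi} gives
\begin{equation}\label{E:bounded}
 \chi(A+C)\ \equiv\ \chi(A).
\end{equation}
Moreover $f(A+C)$ is compact for $f\in C_0(\RR)$. It follows that a trivializing operator $C$ defines a spectral section $1_{(0,\infty)}(A+C)$ for $A$.

The spectral sections of Melrose and Piazza are of this form, with $C$ a smooth family of smoothing operators. For odd $n$ and $\Lambda=\CC$ they exist if and only if the index of the family $A_0$ vanishes in $K^1(B)$, see \cite{MP1}.

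\section{The Cauchy problem over a $C^*$-algebra}\label{S:cauchy}

Here we construct the evolution operator and the module of finite energy sections. Assumptions (A1) and (A2) are in force until the end of Section~\ref{S:index}.

\begin{proposition}\label{P:evolution}
There is a strongly continuous family of unitaries $Q_t\in\LL(H)$, $t\in I$, with $Q_0=1$, such that for $w\in W$ the function $u(t)=Q_tw$ lies in $C^1(I,H)\cap C(I,W)$ and satisfies $\DD u=0$.
\end{proposition}

\begin{proof}
The operators $\pm i\cA_t$ generate contraction semigroups on the Banach space $H$. They have a common domain, on which they are continuously differentiable in $t$. Under these conditions Kato's theorem \cite[Ch.~5, Theorems~4.3 and~4.8]{Pa}, used in both time directions, provides for each $s\in I$ and $w\in W$ a solution $Q(\cdot,s)w\in C^1(I,H)\cap C(I,W)$ of $\DD u=0$ with $u(s)=w$.

The inner product of two such solutions is constant, because $\cA_t$ is symmetric. Hence solutions are unique, $Q(t,s)$ extends to an isometry of $H$, and $(Q(t,s)w,w')=(w,Q(s,t)w')$. So $Q_t:=Q(t,0)$ is unitary. Strong continuity follows from the density of $W$.
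\end{proof}

The family $Q_t^*$ is strongly continuous too. Approximating by operators of finite rank, we see that
\begin{equation}\label{E:conj}
 t\mapsto Q_t^*K_tQ_t\quad\text{is norm continuous}
\end{equation}
for every norm continuous family $K_t$ of compact operators.

\subsection{Sections of finite energy}\label{SS:FE}
Fix a continuous weight $\omega>0$ on $I$ with $c:=\int_I\omega^{-1}dt<\infty$. For bounded $I$ we take $\omega=1$. Let $Y$ be the Hilbert module obtained by completing $C_c(I,H)$ with respect to $\int_I(f(t),f'(t))\,\omega(t)\,dt$. The operators
\[
 J_t:Y\to H,\qquad J_tf:=\int_0^tQ_s^*f(s)\,ds,\qquad t\in\bar I,
\]
are adjointable. Indeed, for $r<t$ the adjoint of $J_t-J_r$ sends $v$ to $1_{[r,t]}(s)\,\omega(s)^{-1}Q_sv$. In particular
\begin{equation}\label{E:JJ}
 (J_t-J_r)(J_t-J_r)^*\ =\ \int_r^t\omega^{-1}ds,
\end{equation}
so $J_t$ is norm continuous on $\bar I$.

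Let $FE$ be the completion of $\{u\in C^1(I,H)\cap C(I,W):\DD u\in C_c(I,H)\}$ in the norm $\sup_t\|u(t)\|+\|\DD u\|_Y$. For a single compact spacetime this is the finite energy space of \cite{BS19}.

\begin{proposition}\label{P:wellposed}
The map $u\mapsto(u(0),\DD u)$ is an isomorphism $FE\to H\oplus Y$. Its inverse sends $(v,f)$ to
\begin{equation}\label{E:duhamel}
 u(t)\ =\ Q_t(v+J_tf).
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ belong to the space that we completed. Differentiating $(Q_tw,u(t))$ for $w\in W$ gives \eqref{E:duhamel} with $v=u(0)$ and $f=\DD u$. Hence the norm of $u$ is equivalent to $\|v\|+\|f\|_Y$. The image contains the pairs $(w_0,\varphi(t)Q_tw)$ with $w_0,w\in W$ and $\varphi\in C_c(I)$, and these span a dense subspace.
\end{proof}

We use this isomorphism to regard $FE$ as a Hilbert $\BB$-module.

\section{The evolution operator modulo compact operators}\label{S:compact}

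This section contains the analytic core of the paper.

\begin{theorem}\label{T:key}
Let $f\in C([-\infty,\infty])$. The map $t\mapsto Q_t^*f(\cA_t)Q_t$ is norm continuous on $I$ and extends continuously to $\bar I$. Moreover,
\[
 Q_t^*f(\cA_t)Q_t\ \equiv\ f(\cA_0).
\]
\end{theorem}

We record a consequence before turning to the proof.

\begin{corollary}\label{C:offdiag}
Let $s,t\in I$ and $Q=Q_tQ_s^*$. If $P$ is a spectral section for $\cA_s$, then $QPQ^*$ is a spectral section for $\cA_t$. If $P'$ is any spectral section for $\cA_t$, then the off-diagonal blocks $P'Q(1-P)$ and $(1-P')QP$ are compact.
\end{corollary}

\begin{proof}
We have $QPQ^*\equiv Q\chi(\cA_s)Q^*\equiv\chi(\cA_t)\equiv P'$.
\end{proof}

\subsection{Plan of the proof}\label{SS:plan}
We first estimate resolvent integrals which do not converge absolutely (Lemma~\ref{L:estimates}). This allows us to differentiate $\chi(\cA_t)$ in norm (Lemma~\ref{L:derivative}); for related estimates on Hilbert spaces see \cite{Le}. We then write the derivative as a commutator plus a compact operator (Lemma~\ref{L:commutator}). The proof is completed in Section~\ref{SS:prkey}.

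In the three lemmas, $A$ is a regular self-adjoint operator with domain $W$ and compact resolvent. We denote by $\mathcal S$ the real Banach space of symmetric operators $\Delta:W\to H$ with $\Delta\jp A^{-1}\in\LL(H)$, normed by $|\Delta|:=\|\Delta\jp A^{-1}\|$. We put $T_\lambda:=\jp A^{1/2}R_\lambda$. Note that
\[
 \|\jp AR_\lambda\|\le1,\qquad\|\lambda R_\lambda\|\le1,\qquad\lambda\in\Omega .
\]

\begin{lemma}\label{L:estimates}
\textup{(i)} For $\Delta\in\mathcal S$ there is a self-adjoint $\Delta^\flat\in\LL(H)$ with $\|\Delta^\flat\|\le|\Delta|$ such that $\jp A^{-1/2}\Delta w=\Delta^\flat\jp A^{1/2}w$ for all $w\in W$.

\textup{(ii)} Let $\lambda\mapsto B_\lambda\in\LL(H)$ be norm continuous, with $\|B_\lambda\|\le b$. Then $\int_\Omega T_\lambda B_\lambda T_\lambda\,d\lambda$ exists. Its norm, and that of each integral over $\Omega_\rho$, is at most $2\pi b$.
\end{lemma}

\begin{proof}
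(i) Let $e_k=\varphi_k(A)$, where $\varphi_k\in C_c(\RR,[0,1])$ equals $1$ on $[-k,k]$. The operator
\[
 \Delta_k:=\big(e_k\jp A^{-1/2}\big)\big(\Delta\jp A^{-1}\big)\big(\jp A^{1/2}e_k\big)\in\LL(H)
\]
is self-adjoint, so its norm is its spectral radius. A cyclic permutation of the factors preserves the spectral radius. Therefore $\|\Delta_k\|\le\|\Delta\jp A^{-1}e_k^2\|\le|\Delta|$. For $w\in W$ we have
\[
 \Delta_k\jp A^{1/2}w\ =\ e_k\jp A^{-1/2}\Delta e_kw\ \longrightarrow\ \jp A^{-1/2}\Delta w .
\]
Since $\jp A^{1/2}W$ is dense, $\Delta_k$ converges strongly. The limit is $\Delta^\flat$.

(ii) For compact $\Omega'\subset\Omega$ put $k_{\Omega'}(x):=\int_{\Omega'}\jp x(x^2+\lambda^2)^{-1}d\lambda$. Then
\[
 \int_{\Omega'}T_\lambda^*T_\lambda\,d\lambda\ =\ \int_{\Omega'}T_\lambda T_\lambda^*\,d\lambda\ =\ k_{\Omega'}(A).
\]
On $\Omega$ we have $x^2+\lambda^2\ge\frac12(\jp x^2+\lambda^2)$, whence $k_{\Omega'}\le2\pi$. The Cauchy--Schwarz inequality in the module $L^2(\Omega')\otimes H$ gives
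\[
 \Big\|\int_{\Omega'}(T_\lambda^*u,B_\lambda T_\lambda v)\,d\lambda\Big\|\ \le\ \sqrt{2\pi}\;b\,\|u\|\,\big\|(v,k_{\Omega'}(A)v)\big\|^{1/2}.
\]
This proves the norm bound. If $\Omega'\subset\{|\lambda|\ge\rho\}$, then $k_{\Omega'}(x)\le2\jp x/\rho$. So the truncated integrals converge on $W$, and hence on $H$. The same argument applies to their adjoints.
\end{proof}

\begin{lemma}\label{L:derivative}
The map $\Delta\mapsto\chi(A+\Delta)\in\LL(H)$ is continuously differentiable on the open unit ball of $\mathcal S$. Its derivative at $0$ is
\begin{equation}\label{E:derivative}
 d\chi_A(\Delta)\ =\ -\frac1{2\pi}\int_\Omega R_\lambda\Delta R_\lambda\,d\lambda,\qquad \|d\chi_A(\Delta)\|\le|\Delta| .
\end{equation}
\end{lemma}

\begin{proof}
Let $|\Delta|<1$. As $\|\Delta R_\lambda\|\le|\Delta|$, the operator $A+\Delta-i\lambda$ has the inverse $\sum_{k\ge0}(-1)^kR_\lambda(\Delta R_\lambda)^k$, and the series converges uniformly on $\Omega$. In particular $A+\Delta$ is regular and self-adjoint. By Lemma~\ref{L:estimates}(i), for $\Delta_1,\dots,\Delta_k\in\mathcal S$,
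\[
 R_\lambda\Delta_1R_\lambda\cdots\Delta_kR_\lambda\ =\ T_\lambda\,\Delta_1^\flat\,(\jp AR_\lambda)\,\Delta_2^\flat\cdots(\jp AR_\lambda)\,\Delta_k^\flat\,T_\lambda .
\]
Hence, by Lemma~\ref{L:estimates}(ii), the $k$-linear map
\[
 M_k(\Delta_1,\dots,\Delta_k):=\frac{(-1)^k}{2\pi}\int_\Omega R_\lambda\Delta_1R_\lambda\cdots\Delta_kR_\lambda\,d\lambda
\]
has norm at most $1$, and so do its truncations. We may therefore integrate the series term by term in \eqref{E:chi}. This gives
\[
 \chi(A+\Delta)\ =\ \chi(A)+\sum_{k\ge1}M_k(\Delta,\dots,\Delta),
\]
a power series which converges on the open unit ball.
\end{proof}

The next proof uses the identity
\[
 \int_{\Omega_\rho}(x-i\lambda)^{-2}d\lambda\ =\ -\frac2{1+x^2}+\frac{2\rho}{\rho^2+x^2}.
\]
The functions $2\rho\jp x/(\rho^2+x^2)$ are bounded by $2$ and tend to $0$ locally uniformly. Thus
\begin{equation}\label{E:square}
 \int_\Omega\jp AR_\lambda^2\,d\lambda\ =\ -2\jp A^{-1}.
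\end{equation}

\begin{lemma}\label{L:commutator}
Let $\Delta\in\mathcal S$. The operator
\[
 X\ :=\ \frac1{2\pi}\int_\Omega R_\lambda\Delta R_\lambda^2\,d\lambda
\]
is compact. Both $X$ and $X^*$ map $H$ to $W$, the operators $AX$ and $AX^*$ are adjointable, and on $W$
\begin{equation}\label{E:commutator}
 AX-XA\ =\ d\chi_A(\Delta)-\tfrac1\pi\,\Delta\jp A^{-2}.
\end{equation}
The last term is compact.
\end{lemma}

\begin{proof}
The integrand $R_\lambda(\Delta R_\lambda)R_\lambda$ is compact and has norm at most $|\Delta|\lambda^{-2}$. So $X$ is compact. Since $AR_\lambda=1+i\lambda R_\lambda$, we have
\begin{align*}
 A\,R_\lambda\Delta R_\lambda^2\ &=\ \Delta R_\lambda^2+i\lambda R_\lambda\Delta R_\lambda^2,\\
 R_\lambda\Delta R_\lambda^2\,A\ &=\ R_\lambda\Delta R_\lambda+i\lambda R_\lambda\Delta R_\lambda^2\qquad\text{on }W.
\end{align*}
The common last term equals $T_\lambda\Delta^\flat(i\lambda R_\lambda)T_\lambda$. By Lemma~\ref{L:estimates}(ii) its integral exists, and we call it $2\pi V$. The other two terms are integrated by \eqref{E:square} and \eqref{E:derivative}. As $A$ is closed, we obtain $XH\subset W$ and
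\[
 AX=-\tfrac1\pi\Delta\jp A^{-2}+V,\qquad XA=-d\chi_A(\Delta)+V\quad\text{on }W.
\]
This proves \eqref{E:commutator}. Since $A$ is self-adjoint, the second equality also shows that $X^*H\subset W$ and $AX^*=(V-d\chi_A(\Delta))^*$. Finally, $\Delta\jp A^{-2}$ is the product of an adjointable operator and the compact operator $\jp A^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:key}}\label{SS:prkey}
Polynomials in $\chi$ are dense in $C([-\infty,\infty])$, so we may take $f=\chi$. Put $F_t:=\chi(\cA_t)$ and $G_t:=Q_t^*F_tQ_t$. By Lemma~\ref{L:derivative}, (A2) and \eqref{E:graph}, the family $F_t$ is norm continuous on $\bar I$ and continuously differentiable in norm on $I$, and $\|F_t'\|\le\|\cA_t'\jp{\cA_t}^{-1}\|$ is integrable.

Since $F_t$ preserves $W$ and commutes with $\cA_t$, we have for $v,w\in W$
\begin{equation}\label{E:dG}
 \frac d{dt}(Q_tv,F_tQ_tw)\ =\ (Q_tv,F_t'Q_tw).
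\end{equation}
Hence $\|G_t-G_s\|\le\int_s^t\|F_r'\|\,dr$ for $s<t$. This proves the first assertion.

Now fix $s\in I$ and let $X$ be the operator of Lemma~\ref{L:commutator} for $A=\cA_s$, $\Delta=\cA_s'$. We keep $X$ fixed while $t$ varies. On $W$ the commutator $[\cA_t,X]$ agrees with $\cA_tX-(\cA_tX^*)^*\in\LL(H)$. This operator is norm continuous in $t$, because $\jp{\cA_s}X$ and $\jp{\cA_s}X^*$ are adjointable. Therefore
\[
 K_t\ :=\ F_t'-[\cA_t,X]
\]
is norm continuous. By \eqref{E:commutator}, $K_s$ is compact.

We have $\frac d{dt}(Q_tv,XQ_tw)=-i(Q_tv,[\cA_t,X]Q_tw)$. Together with \eqref{E:dG} this yields
\[
 G_t-G_s\ =\ i\big(Q_t^*XQ_t-Q_s^*XQ_s\big)+\int_s^tQ_r^*K_sQ_r\,dr+\int_s^tQ_r^*(K_r-K_s)Q_r\,dr,
\]
where the integrals are taken strongly. The first term on the right is compact. The second is compact by \eqref{E:conj}. The third has norm $o(|t-s|)$ as $t\to s$. So the image of $G_t$ in the quotient of $\LL(H)$ by the compact operators is differentiable at $s$, with derivative zero. As $s$ was arbitrary, this image is constant.\hfill$\square$

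\section{The index class}\label{S:index}

We now prove that the APS problem for $\DD$ is Fredholm over $\BB$ and that its index is a spectral flow. Once Theorem~\ref{T:key} is available, the argument follows the pattern of \cite{BS19,DR}.

\subsection{The boundary conditions}\label{SS:bc}
Let $P_j$ be a spectral section for $\cA_{t_j}$, $j=0,1$. If $t_j$ is infinite, we require that $P_j=1_{(a_j,\infty)}(\cA_{t_j})$ for some real $a_j$ outside the spectrum. Set
\[
 FE_{APS}:=\Big\{u\in FE:\ \lim_{t\to t_0}P_0u(t)=0,\quad\lim_{t\to t_1}(1-P_1)u(t)=0\Big\},
\]
and let $\DD_{APS}:FE_{APS}\to Y$ be the restriction of $\DD$.

\begin{theorem}\label{T:index}
Under assumptions \textup{(A1)} and \textup{(A2)}, $FE_{APS}$ is a complemented submodule of $FE$, the operator $\DD_{APS}$ is Fredholm, and
\[
 \Ind\DD_{APS}\ =\ \spf(\cA;P_0,P_1)\ \in\ K_0(\BB).
\]
\end{theorem}

The spectral flow is recalled in Section~\ref{SS:sf}, and the theorem is proved in Section~\ref{SS:prindex}. We need the following lemma first.

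\begin{lemma}\label{L:trivializing}
Each point of $\bar I$ has a neighbourhood on which the operators $\cA_t$ have a common trivializing operator.
\end{lemma}

\begin{proof}
By (A2), invertibility of $\cA_t+C$ is an open condition on $t$. So it is enough to trivialize each $\cA_t$ separately. At an infinite end we take $C=-a_j$. It follows that, whether the ends are finite or not, some $\cA_s$ with $s\in I$ has a spectral section. By Corollary~\ref{C:offdiag}, every $A=\cA_t$ with $t\in I$ has a spectral section $P$.

Put $\psi=2\chi-1$. The operator $K=2P-1-\psi(A)$ is compact. Choose a real $\varphi\in C_c(\RR)$ such that $K'=\varphi(A)K\varphi(A)$ satisfies $\|K-K'\|<\frac12$. Then $U:=\psi(A)+K'$ is within $\frac12$ of the involution $2P-1$, so $U^2\ge\frac14$. Since $x\psi(x)\ge0$, we get for $\mu>0$ and $w\in W$
\[
 \big((A+\mu U)w,(A+\mu U)w\big)\ \ge\ \big(\tfrac14\mu^2-2\mu\|AK'\|\big)\,(w,w).
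\]
For large $\mu$ the regular self-adjoint operator $A+\mu U$ is therefore invertible.
\end{proof}

\subsection{The spectral flow}\label{SS:sf}
For projections $P\equiv P'$, let $[P-P']\in K_0(\BB)$ be the index of the Fredholm operator $P':PH\to P'H$. We use its standard properties, cf.\ \cite[\S3.2]{W1}. It is invariant under unitary conjugation and under norm continuous deformations of the pair, and
\[
 [P-P'']=[P-P']+[P'-P''],\qquad[(1-P)-(1-P')]=[P'-P].
\]

Choose a partition $t_0=s_0<\dots<s_k=t_1$ and, on each $[s_{j-1},s_j]$, a norm continuous path $P^j_t$ of spectral sections for $\cA_t$. By Lemmas~\ref{L:trivializing} and~\ref{L:derivative} such paths exist, and they can be taken of the form $1_{(0,\infty)}(\cA_t+C)$. With the convention $P^0_{s_0}:=P_0$, $P^{k+1}_{s_k}:=P_1$, one sets
\begin{equation}\label{E:sf}
 \spf(\cA;P_0,P_1)\ :=\ \sum_{j=0}^k\big[P^{j+1}_{s_j}-P^j_{s_j}\big].
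\end{equation}
The properties above show that the sum does not depend on the choices. It depends on $\cA_t$ only through the classes of $\chi(\cA_t)$ modulo compact operators. For families of Dirac operators it is the higher spectral flow of \cite[Definition~1.5 and Theorem~1.11]{DZ}. When $P_0,P_1$ come from trivializing operators, it is the noncommutative spectral flow of \cite[Definition~3.10]{W1}.

\subsection{Proof of Theorem~\ref{T:index}}\label{SS:prindex}
\subsubsection*{The transported projections}
We claim that the norm limits
\[
 \Pi_j\ :=\ \lim_{t\to t_j}Q_t^*P_jQ_t
\]
exist if $t_j$ is infinite. Indeed, in this case $P_j=f(\cA_{t_j})$ for some $f\in C([-\infty,\infty])$. Then $f(\cA_t)\to P_j$ in norm, and Theorem~\ref{T:key} applies. If $t_j$ is finite we put $\Pi_j:=Q_{t_j}^*P_jQ_{t_j}$. In both cases $\Pi_j$ is a projection, and $\Pi_j\equiv\chi(\cA_0)$ by Theorem~\ref{T:key}.

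\subsubsection*{The Fredholm property}
Let $L:=J_{t_1}-J_{t_0}$. By \eqref{E:JJ}, $LL^*=c$, so $Y=L^*H\oplus\ker L$. For $u$ as in \eqref{E:duhamel} put $v_j:=v+J_{t_j}f=\lim_{t\to t_j}Q_t^*u(t)$, and let $f_0$ be the component of $f$ in $\ker L$. Then
\[
 \DD u\ =\ c^{-1}L^*(v_1-v_0)+f_0,
\]
and $u\mapsto(v_0,v_1,f_0)$ is an adjointable isomorphism $FE\to H\oplus H\oplus\ker L$. The boundary conditions read $\Pi_0v_0=0$ and $(1-\Pi_1)v_1=0$. Hence $FE_{APS}$ is complemented, and $\DD_{APS}$ is equivalent to the direct sum of the identity of $\ker L$ and the map
\[
 (1-\Pi_0)H\oplus\Pi_1H\ \to\ H,\qquad(v_0,v_1)\mapsto v_1-v_0 .
\]
With respect to $H=(1-\Pi_1)H\oplus\Pi_1H$ this map is triangular. Its diagonal entries are $-Q_{--}$ and the identity, where
\begin{equation}\label{E:Qmm}
 Q_{--}:=1-\Pi_1:\ (1-\Pi_0)H\ \to\ (1-\Pi_1)H .
\end{equation}
Since $\Pi_0\equiv\Pi_1$, the operator $Q_{--}$ is Fredholm. Therefore so is $\DD_{APS}$, and
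\[
 \Ind\DD_{APS}\ =\ \Ind Q_{--}\ =\ [\Pi_1-\Pi_0].
\]

\subsubsection*{The index}
Choose paths $P^j_t$ as in Section~\ref{SS:sf}. Next to an infinite end $t_i$ use the path $1_{(a_i,\infty)}(\cA_t)$, which ends at $P_i$. The projections
\[
 \Pi^j_t\ :=\ Q_t^*P^j_tQ_t\ =\ Q_t^*\chi(\cA_t)Q_t+Q_t^*\big(P^j_t-\chi(\cA_t)\big)Q_t
\]
are norm continuous in $t$, by Theorem~\ref{T:key} and \eqref{E:conj}. At an infinite end $t_i$ they converge in norm to $\Pi_i$. All of them are equal to $\chi(\cA_0)$ modulo compact operators. Consequently $[\Pi^j_{s_j}-\Pi^j_{s_{j-1}}]=0$ for $1\le j\le k$. With $\Pi^0_{s_0}:=\Pi_0$ and $\Pi^{k+1}_{s_k}:=\Pi_1$, additivity gives
\[
 [\Pi_1-\Pi_0]\ =\ \sum_{j=0}^k\big[\Pi^{j+1}_{s_j}-\Pi^j_{s_j}\big].
\]
For finite $s_j$, conjugation by $Q_{s_j}$ identifies the $j$-th term with the $j$-th term of \eqref{E:sf}. For infinite $s_j$ both terms vanish.\hfill$\square$

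\begin{remark}\label{R:bundle}
Consider the first example of Section~\ref{SS:examples}, with $\Lambda=\CC$. In local trivializations $\chi(\cA_0)$ is norm continuous in $b$, by Lemma~\ref{L:derivative}. Hence so are $\Pi_0$ and $\Pi_1$, although $Q_1$ need not be. Thus \eqref{E:Qmm} is a continuous Fredholm family in the classical sense. At each $b$, its kernel and cokernel are isomorphic to those of the APS problem on the spacetime $M_b$.

Choose a bundle map $\sigma$ from $V_1:=B\times\CC^p$ to the target such that $Q_{--}\oplus\sigma$ is surjective, and let $V_0$ be its kernel. Then $\Ind\DD_{APS}=[V_0]-[V_1]$. The projection $V_0\to V_1$ has the same kernel as $Q_{--}$ at every point.
\end{remark}

\section{The families index formula}\label{S:formula}

In this section we return to the Dirac operator. We compare its index class with that of an elliptic family and compute the Chern character.

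Let $C_j$ be trivializing operators for $A_j$, $j=0,1$. For even $n$ we assume that they anticommute with $\beta$, so that $A_j+C_j+m\beta$ is invertible too. We use the projections
\[
 P_j=1_{(0,\infty)}(A_j+C_j)\quad(n\text{ odd}),\qquad P_j=1_{(0,\infty)}(A_j+C_j+m\beta)\quad(n\text{ even}).
\]
They do not involve the lapse function. The next lemma shows that they are nevertheless spectral sections for $\cA_j$, and that $N$ does not influence the spectral flow.

\begin{lemma}\label{L:lapse}
Let $A=A_t$ for odd $n$ and $A=A_t+m\beta$ for even $n$. Then $\chi(N^{1/2}AN^{1/2})\equiv\chi(A)$.
\end{lemma}

\begin{proof}
Put $h=\frac12\log N(t,\cdot)$ and $A^s=e^{sh}Ae^{sh}$, $0\le s\le1$. Then $\frac d{ds}A^s=2hA^s+\theta$, where $\theta=[A^s,h]$ is a bounded bundle map. Let $R_\lambda$ be the resolvent of $A^s$. From $R_\lambda h=hR_\lambda-R_\lambda\theta R_\lambda$ we get
\[
 R_\lambda(2hA^s+\theta)R_\lambda\ =\ 2hA^sR_\lambda^2+R_\lambda\theta R_\lambda(1-2A^sR_\lambda).
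\]
The first term has a compact integral, by \eqref{E:square}. The second is compact, with norm $O(\lambda^{-2})$. By Lemma~\ref{L:derivative}, $\frac d{ds}\chi(A^s)$ is compact for all $s$.
\end{proof}

We write $D_{APS}$ for the operator of Theorem~\ref{T:index} in this situation. Its index lies in $K_0(C(B,\Lambda))$ for odd $n$, and in $K_0(C_0(\RR\times B,\Lambda))=K_1(C(B,\Lambda))$ for even $n$.

\subsection{The Wick rotated family}\label{SS:wick}
Let $\kappa:\RR\to[0,1]$ be smooth and non-decreasing, with $\kappa=0$ on $(-\infty,0]$ and $\kappa=1$ on $[1,\infty)$. Set
\[
 S_t:=A_{\kappa(t)}+\kappa(-t)\,C_0+\kappa(t-1)\,C_1,\qquad \check D:=\partial_t+S_t .
\]
The Riemannian metrics $dt^2+g_{\kappa(t)}$ on $\RR\times Z_b$ have cylindrical ends. For odd $n$, $\check D$ is their chiral Dirac operator, perturbed on the ends so as to be Fredholm in $L^2$. Its index is the Riemannian APS index class for $P_0,P_1$, cf.\ \cite{MP1,LP,W2}. For even $n$ the perturbed Dirac operator is the self-adjoint operator $\check D':=-i\beta\check D$. Its odd index $\Ind_1\check D'$ is the index of the family $m+i\check D'$, $m\in\RR$. For $\Lambda=\CC$, odd indices of this kind are the subject of \cite{MP2}.

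\begin{theorem}\label{T:wick}
If $n$ is odd, then $\Ind D_{APS}=\Ind\check D$ in $K_0(C(B,\Lambda))$. If $n$ is even, then $\Ind D_{APS}=\Ind_1\check D'$ in $K_1(C(B,\Lambda))$.
\end{theorem}

\begin{proof}
We use the following theorem \cite[Corollary~5.16]{vdD}. Let $S_t$, $t\in\RR$, be regular self-adjoint operators with compact resolvents and a common domain $W$, norm continuous as maps $W\to H$. Suppose that $S_t$ is constant and invertible near each end of $\RR$, and that it has trivializing operators locally in $t$. Then the closure of $\partial_t+S_t$ in $L^2(\RR)\otimes H$ is Fredholm, and its index is the spectral flow of $S_t$.

Let $n$ be odd. By Theorem~\ref{T:index}, Lemma~\ref{L:lapse} and \eqref{E:bounded},
\begin{equation}\label{E:ind=sf}
 \Ind D_{APS}\ =\ \spf(A;P_0,P_1)\ =\ \spf\big(\{S_t\}_{-1\le t\le2};P_0,P_1\big).
\end{equation}
The path $S_t$ has local trivializing operators by Lemma~\ref{L:trivializing}. So the right hand side is $\Ind\check D$. For even $n$ we argue in the same way with $S_t+m\beta$, and note that $\partial_t+S_t+m\beta=\beta(m+i\check D')$.
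\end{proof}

In particular, let $B$ be a point and let $E$ be the Mishchenko bundle of a Galois covering, over the reduced or the maximal group $C^*$-algebra. Then the Lorentzian operator has a higher APS index, and it equals the Riemannian one. The higher index formula of \cite{W2} therefore applies to it, under the hypotheses made there.

\subsection{The characteristic forms}\label{SS:forms}
From now on $n$ is odd, $\Lambda=\CC$, and $C_0,C_1$ are smooth families of smoothing operators. We orient the fibres of $M$ so that $\check D$ is the Dirac operator on positive half-spinors.

Fix a horizontal distribution on $Z$ and a metric $g_B$ on $B$. Let $\nabla^g$ be the projection to the vertical tangent bundle of $M$ of the Levi-Civita connection of the Lorentzian metric $g\oplus g_B$. Let $\nabla^0$ be the diagonal part of $\nabla^g$ with respect to the splitting $\RR\nu\oplus\nu^\perp$. Over $\{t\}\times Z$ it is the sum of a trivial connection and Bismut's connection for $g_t$. Let $T\hat A$ be the Chern--Simons form with
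\[
 d\,T\hat A\ =\ \hat A(\nabla^0)-\hat A(\nabla^g).
\]

We denote by $\tilde\eta(A_j,P_j)\in\Omega^{\rm even}(B)/d\Omega^{\rm odd}(B)$ the eta form of $A_j$ with perturbation $C_j$, normalized as in \cite{Li}. For $C_j=0$ it is the eta form of Bismut and Cheeger. If $B$ is a point and $P=1_{[0,\infty)}(A)$, then $\tilde\eta(A,P)=\frac12(\eta(A)+\dim\ker A)$.

\begin{theorem}\label{T:formula}
In $H^{\rm even}(B,\RR)$ we have
\begin{equation}\label{E:formula}
 \ch(\Ind D_{APS})\ =\ \int_{M/B}\hat A(\nabla^0)\ch(\nabla^E)+\tilde\eta(A_1,P_1)-\tilde\eta(A_0,P_0).
\end{equation}
Equivalently, formula \eqref{E:Iformula} holds.
\end{theorem}

\begin{proof}
The anomaly formula for eta forms states that, modulo exact forms,
\begin{equation}\label{E:anomaly}
 \ch\spf(A;P_0,P_1)\ =\ \int_{M/B}\hat A(\nabla^0)\ch(\nabla^E)+\tilde\eta(A_1,P_1)-\tilde\eta(A_0,P_0).
\end{equation}
This is \cite[Theorem~2.12]{DZ}, with the local term in the form given in \cite[Theorem~0.2]{Li}. We have written the Chern--Simons term of \cite{Li} as an integral over the cylinder $[0,1]\times Z$. Now \eqref{E:formula} follows from \eqref{E:ind=sf}. Stokes' theorem along the fibres turns it into \eqref{E:Iformula}.
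\end{proof}

\subsection{Asymptotically static families}\label{SS:infinite}
Let now $M=\RR\times Z$. By conformal covariance we may normalize $N=1$. Parallel transport in $t$ brings the connection to the form $\nabla^E=dt\wedge\partial_t+\nabla^t$. We assume that
\begin{equation}\label{E:decay}
 \int_\RR\big(\|\partial_tg_t\|_{C^k(Z)}+\|\partial_t\nabla^t\|_{C^k(Z)}\big)\,dt<\infty\qquad\text{for all }k,
\end{equation}
and that the limits $g_{\pm\infty}$ are positive definite. After the normalization, the metrics of \cite{SW} have these properties. The limiting data define Dirac families $A_{\pm\infty}$. We consider two kinds of boundary conditions at $t_0=-\infty$ and $t_1=\infty$.
\begin{enumerate}
\item[(a)] The kernels of $A_{\pm\infty}$ have locally constant dimension; for instance, they vanish, as in \cite{BC}. We take $\cA_t=A_t$, $P_0=1_{[0,\infty)}(A_{-\infty})$ and $P_1=1_{(0,\infty)}(A_\infty)$. The corresponding operators $C_0$ and $-C_1$ are the projections onto the kernels.
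\item[(b)] $C_0,C_1$ are arbitrary smooth families of smoothing trivializing operators for $A_{-\infty},A_\infty$. As on a Riemannian cylinder, we perturb the operator on the ends. We take $\cA_t=A_t+\kappa(-t)C_0+\kappa(t)C_1$ and $P_j=1_{(0,\infty)}(\cA_{t_j})$.
\end{enumerate}

\begin{theorem}\label{T:infinite}
In both cases $\DD_{APS}$ is Fredholm over $C(B)$, and
\[
 \ch(\Ind\DD_{APS})\ =\ \int_{M/B}\hat A(\nabla^0)\ch(\nabla^E)+\tilde\eta(A_\infty,P_1)-\tilde\eta(A_{-\infty},P_0).
\]
The integral converges absolutely.
\end{theorem}

\begin{proof}
Parallel transport of spatial vectors solves $\tau'=-\frac12g_t^{-1}(\partial_tg_t)\tau$. So \eqref{E:decay} implies that the coefficients of $A_t$, in the trivialization of Section~\ref{SS:dirac}, have integrable time derivatives in every $C^k$. Thus (A1) and (A2) hold. In case (a) the nonzero eigenvalues of $A_{\pm\infty}$ stay away from $0$, as $B$ is compact. Hence the projections are of the form required in Section~\ref{SS:bc}. Theorem~\ref{T:index} and \eqref{E:bounded} give the Fredholm property and $\Ind\DD_{APS}=\spf(A;P_0,P_1)$.

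The curvatures of $\nabla^0$ and $\nabla^E$ are bounded, and their $dt$-components are bounded by the $C^1$-norms of $\partial_tg_t$ and $\partial_t\nabla^t$. The analogous bounds hold for their derivatives along $Z$. So the integral converges absolutely, to a smooth form.

Replace the path $(g_t,\nabla^t)$ outside $[-T,T]$ by the two straight segments which join it to its limits. For data close to the limits, the Dirac operators perturbed by $C_0$ and $C_1$ are invertible. So, for large $T$, neither the discarded tails nor the segments contribute to the spectral flow. After a reparametrization the new path is smooth on $[0,1]$, and \eqref{E:anomaly} applies to it. The contributions of the tails and of the segments to the integral tend to $0$ as $T\to\infty$. Pairing with cycles in $B$ and passing to the limit completes the proof.
\end{proof}

\section{Pair creation without an anomaly}\label{S:pairs}

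In this last section we use the terms of positive degree in \eqref{E:formula} to obtain information about a single spacetime.

Let $M_0=[0,1]\times\Sigma$ be a compact globally hyperbolic spin manifold of dimension $2q$. For an $\mathfrak{su}(r)$-valued one-form $a$, let $D^a_{APS}$ be the Dirac operator twisted by $d+a$, with the conditions $P_0=1_{[0,\infty)}(A_0)$, $P_1=1_{(0,\infty)}(A_1)$ of \cite{BS19}. An element of its kernel is a solution with purely negative energy at $t=0$ and purely positive energy at $t=1$. It describes a state of the Dirac sea which becomes a particle with certainty. The cokernel plays the same role for antiparticles. If $a$ has compact support in the interior, its instanton number is zero, and the index is the same as for $a=0$. So the numerical index theorem predicts no such solutions caused by $a$.

\begin{theorem}\label{T:pairs}
Let $r\ge q+1$ and let $U$ be a non-empty open subset of the interior of $M_0$. For every $k$ there is a smooth $\mathfrak{su}(r)$-valued one-form $a$ with compact support in $U$ such that
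\[
 \dim\ker D^a_{APS}\ \ge\ k,\qquad\dim\operatorname{coker}D^a_{APS}\ \ge\ k .
\]
\end{theorem}

In dimension four the theorem applies to $SU(3)$. The idea of forcing large kernels by Chern classes of an index bundle is due to Atiyah and Jones \cite{AJ} in the Riemannian case.

\begin{proof}
Let $d$ be the index for $a=0$. Since the index does not depend on $a$, it is enough to achieve $\dim\ker D^a_{APS}\ge k$ for all $k>\max(d,0)$. Put $l=k-d$ and $B=(S^2)^{kl}$, and let $x_i\in H^2(B)$ be the generator of the $i$-th factor.

As $r\ge q+1$, Bott periodicity provides an $SU(r)$-bundle $V\to S^{2q+2}$ with $\int\ch V=1$. Fix a connection on it. Choose disjoint open balls $U_1,\dots,U_{kl}\subset U$. Choose smooth maps $f_i:S^2\times U_i\to S^{2q+2}$ of degree one which are equal to a common base point outside compact sets. Define $f:B\times M_0\to S^{2q+2}$ by $f(b,x)=f_i(b_i,x)$ for $x\in U_i$, and by the base point elsewhere. Let $E=f^*V$, with the induced connection.

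For fixed $b$ the map $f(b,\cdot)$ misses a point of the sphere, and $V$ is trivial on the complement of that point. So the connection over $\{b\}\times M_0$ is gauge equivalent to $d+a_b$, with $a_b$ compactly supported in $U$.

The boundary data do not depend on $b$, so the eta forms are constants. Theorem~\ref{T:formula} gives
\[
 \ch(\Ind D_{APS})\ =\ d-\xi,\qquad \xi=\sum_i\pm x_i .
\]
Let $V_0\to V_1$ be the bundle map of Remark~\ref{R:bundle}. The Chern character of $V_1-V_0$ is $-d+\xi$, so its rational Chern classes are $c_j=\xi^j/j!$.

Suppose that all the kernels had dimension less than $k$. By the Thom--Porteous formula \cite{Ko}, the class $\det(c_{l+j-i})_{1\le i,j\le k}$ would then vanish. But it equals
\[
 \xi^{kl}\,\det\Big(\frac1{(l+j-i)!}\Big)_{1\le i,j\le k}\ =\ \pm\,(kl)!\,\prod_{i=0}^{k-1}\frac{i!}{(l+i)!}\ x_1\cdots x_{kl}\ \ne\ 0,
\]
where $1/j!=0$ for $j<0$. Hence $\dim\ker D^{a_b}_{APS}\ge k$ for some $b\in B$.
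\end{proof}

\end{document}
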